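\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\RH}{{\mathcal{RH}}}
\newcommand{\PH}{{\mathcal P}_{{\mathcal H}_g}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\unnumberedfootnote}[1]{%
  \begingroup\renewcommand{\thefootnote}{}\footnotetext[0]{#1}\endgroup}

\title{Negative curves and injectivity of Prym maps for cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

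\begin{document}

\begin{abstract}
Bor\'owka, Naranjo, Ortega and Shatsila proved that the Prym map of \'etale cyclic coverings of hyperelliptic curves is generically injective in every composite degree $d\geq 6$, and injective unless $d$ is a power of an odd prime. We give a short proof that it is injective for all $d\geq 6$ and all genera $g\geq2$. The top curve embeds in the square of one of its quotients with negative self-intersection, and the Prym variety determines its numerical class. The argument does not depend on the factorisation of $d$. As an application, the Prym map on the whole moduli space of cyclic coverings is generically finite for all $g\geq 3$ and $d\geq 4$.
\end{abstract}

\maketitle

\unnumberedfootnote{\textit{2020 Mathematics Subject Classification:} 14H40, 14H30, 14H37}
\unnumberedfootnote{\textit{Key words and phrases:} Prym map, cyclic coverings, correspondences.}

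\section{Introduction}

An \'etale cyclic covering of a hyperelliptic curve has more symmetry than its definition suggests. The hyperelliptic involution lifts to the top curve, which thus becomes a dihedral covering of the projective line. The quotients by these lifts are the main tool for studying the associated abelian varieties, see for instance \cite{Ortega}.

Let $f:\tC\to H$ be an \'etale cyclic covering of degree $d$ of a complex curve of genus $g\geq 2$. Its Prym variety $P=(\ker\Nm_f)^0\subset J\tC$ inherits a polarisation $\Theta_P$ from the Jacobian, of type $\delta=(1,\ldots,1,d,\ldots,d)$. We write $\cR_g[d]$ for the moduli space of such coverings, with no generator of the deck group chosen, and $\RH_g[d]$ for the locus where $H$ is hyperelliptic. The assignment $f\mapsto(P,\Theta_P)$ gives the Prym map and its restriction,
$$\cP_g[d]:\cR_g[d]\to\cA^{\delta}_{(g-1)(d-1)},\qquad \PH[d]:\RH_g[d]\to\cA^{\delta}_{(g-1)(d-1)}.$$

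The injectivity of $\PH[d]$ has been approached in two ways, according to the arithmetic of $d$. For prime $d$, generic injectivity was studied in \cite{NOS,NOPS}. Shatsila \cite{Sha26} corrected and refined the theta-duality argument of \cite{NOPS} and obtained injectivity for primes $d\geq5$ with $(d-1)(g-1)\geq 7$. He also settled the case $d=3$. For composite $d\geq6$, Bor\'owka, Naranjo, Ortega and Shatsila \cite[Theorems 1.1 and 1.2]{BNOS} proved generic injectivity when $d$ is a power of an odd prime, and injectivity otherwise. They obtain $\tC$ as the Galois closure of a map between two quotient curves attached to a prime divisor of $d$. This yields only part of the deck group. The rest is found by three separate arguments, for even degrees, for odd degrees with several prime divisors, and for odd prime powers. The last one relies on the simplicity theorem of \cite{NOPS} and on \cite{AP}.

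\subsection*{Results and methods}
We treat all degrees by one argument. The following statement contains both main theorems of \cite{BNOS}, without the generality assumption for prime powers, as well as the injectivity results of \cite{Sha26}.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $g\geq 2$. The Prym map $\PH[d]$ is injective for every $d\geq 6$. It is also injective whenever $(d-2)(g-1)\geq5$.
\end{thm}

Let $\s$ generate the deck group, let $j$ be a lift of the hyperelliptic involution and let $\pi:\tC\to C_0=\tC/\langle j\rangle$ be the quotient map. The Prym variety determines $C_0$ and the endomorphism $\s+\s^{-1}$ of $JC_0$. This first step is taken from the earlier work (see \cite[Proposition 2.1]{BNOS} and \cite[Section 2]{Sha26}, which build on \cite{NOS,NOPS}), and we prove it again in full.

The new step is to pass from these data to the covering by computing one intersection number. The map $(\pi,\pi\s)$ embeds $\tC$ in $C_0\times C_0$ as a correspondence $Z$ inducing $\s+\s^{-1}$, so the numerical class of $Z$ is known. The adjunction formula gives $Z^2<0$ for a suitable $j$, hence $Z$ is the only irreducible curve in its class. The first projection and the exchange of the two factors then give back the whole dihedral action. No Galois closure, isogeny decomposition, simplicity theorem or theta-dual is needed.

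The correspondence itself is not new. Its fibres are the divisors reconstructed in \cite{NOPS,Sha26}, and S\'aez \cite{Saez} studied the curves in symmetric squares that arise from dihedral actions, including their self-intersections. For $d=3$ our argument amounts to the classical uniqueness of a $g^1_3$ in genus at least $5$.

One case of Theorem \ref{intromain} lying outside the two theorems of \cite{BNOS}, namely $(g,d)=(2,7)$, contradicts the degree $10$ stated in \cite{LO16}. We discuss it in Remark \ref{seven}.

Generic finiteness of $\cP_g[d]$ was proved for $g\geq7$ in \cite{LO11}, and for $g=3$, $d\geq 4$ in \cite[Theorem 1.3]{BNOS}. For $g\geq 7$ and $d\geq3$ the map is even generically injective, see \cite{BS}. Our proof gives the genus $3$ result together with the intermediate genera.

\begin{thm}[Theorem \ref{finite}]
The Prym map $\cP_g[d]$ is generically finite for all $g\geq3$ and $d\geq4$. For $g=3$ the condition $d\geq 4$ is also necessary.
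\end{thm}

\subsection*{Structure.}
Section 2 lists the classical facts we use, recovers the dihedral group from the Prym variety and counts fixed points. Section 3 contains the proof of Theorem \ref{intromain}. In Section 4 we deduce generic finiteness and comment on low degrees.

\section{Preliminary results}

Curves are complex, projective, smooth and connected. For a morphism of curves $v$ we write $v_*=\Nm_v$ and $v^*$ for the induced maps of Jacobians. The kernel of a polarisation $\Theta$ is denoted by $K(\Theta)$. We use the following classical facts.

\begin{itemize}
\item[(A)] (Torelli, see \cite[Theorem 12.1]{Milne}.) If $C,C'$ have genus at least $2$, every isomorphism $JC\to JC'$ of principally polarised abelian varieties is of the form $\pm v_*$ for an isomorphism $v:C\to C'$. Moreover, $\Aut(C)$ acts faithfully on $JC$.
\item[(B)] (\cite[Corollary 12.1.4 and \S12.3]{BL}.) For a covering $f:\tC\to H$, the subvarieties $B=f^*JH$ and $P$ of $J\tC$ are orthogonal for the principal polarisation, $B+P=J\tC$, and $B\cap P=K(\Theta_P)$.
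\item[(C)] (\cite[Proposition 11.4.3 and Lemma 12.3.1]{BL}.) If $\pi:\tC\to C$ is a ramified double covering, then $\pi^*:JC\to J\tC$ is an embedding, and the principal polarisation of $J\tC$ restricts to twice that of $JC$.
\end{itemize}

Fix $g\geq2$, $d\geq3$, a covering $f:\tC\to H$ in $\cR_g[d]$ and a generator $\s$ of its deck group. Let $\kappa$ be the canonical map of $H$ and put
$$D=\{a\in\Aut(\tC) \mid \kappa\circ f\circ a=\kappa\circ f\}.$$
If $H$ is not hyperelliptic, then $\kappa$ is an embedding and $D=\langle\s\rangle$. If $H$ is hyperelliptic, then $\kappa$ is the quotient by the hyperelliptic involution $\iota$. Since $\iota$ acts as $-1$ on $H_1(H,\ZZ)$, it lifts to $\tC$, and every lift $j$ satisfies $j\s=\s^{-1}j$. We can choose a lift $j$ fixing a point over a Weierstrass point. Then $j^2$ is a deck transformation with a fixed point, so $j^2=1$. Thus $D$ is dihedral of order $2d$ and $\tC/D=\PP^1$. All $d$ lifts of $\iota$ are involutions, and we call them \emph{reflections}.

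In both cases let $\varepsilon:D\to\{\pm1\}$ be the character with kernel $\langle\s\rangle$. Then $a_*$ acts on $B=f^*JH$ as $\varepsilon(a)$.

The next statement is \cite[Proposition 2.1]{BNOS} for hyperelliptic $H$ and \cite[Proposition 2.1]{BS} otherwise. The idea of extending automorphisms to $J\tC$ is taken from these papers and \cite{NOS}. The canonical map shortens the rest of the proof.

\begin{prop}\label{group}
The map $a\mapsto\varepsilon(a)a_*|_P$ is an isomorphism from $D$ onto
$$G=\{\psi\in\Aut(P,\Theta_P)\mid \psi \text{ is the identity on } K(\Theta_P)\}.$$
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of polarised automorphisms of $J\tC$ that are the identity on $B$. By (B), restriction to $P$ gives an injection $\Gamma\to G$. It is also surjective. Indeed, for $\psi\in G$ the map $b+p\mapsto b+\psi(p)$, with $b\in B$ and $p\in P$, is well defined because $\psi$ fixes $B\cap P$ pointwise, and it is polarised because $B$ and $P$ are orthogonal. It remains to show that the homomorphism $D\to\Gamma$, $a\mapsto\varepsilon(a)a_*$, is bijective.

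If $a_*=\varepsilon(a)$, then $a$ commutes with $\s$ by the faithfulness in (A). As $d\geq3$, it is not a reflection, so $a_*=1$ and $a=1$.

By (A), any element of $\Gamma$ is $\pm a_*$ for some $a\in\Aut(\tC)$. Then $a_*$ acts as $\pm1$ on $J\tC/P$, so $a^*$ acts as a scalar on its cotangent space $f^*H^0(H,\omega_H)\subset H^0(\tC,\omega_\tC)$. These forms define the map $\kappa\circ f$, hence $a\in D$. Restricting to $B$ shows that the sign is $\varepsilon(a)$.
\end{proof}

Assume now that $H$ is hyperelliptic. Let $r(j)$ be the number of fixed points of a reflection $j$, and let $C_0=\tC/\langle j\rangle$. The Riemann--Hurwitz formula gives
\begin{equation}\label{hurwitz}
2g(\tC)-2=2d(g-1)=4(g(C_0)-1)+r(j).
\end{equation}

\begin{lem}\label{fixed}
Every reflection has a fixed point, and some reflection has at most $2g+2$ of them.
\end{lem}

\begin{proof}
The stabiliser in $D$ of a point meets $\langle\s\rangle$ trivially, so it is trivial or generated by a single reflection. The second case occurs exactly at the $d(2g+2)$ points over the Weierstrass points of $H$. Hence the average of $r(j)$ over the $d$ reflections is $2g+2$.

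For odd $d$ this proves both claims, as all reflections are conjugate. Let $d$ be even and suppose that $r(j)=0$. Then the conjugates $j\s^{2k}$ have no fixed points either, so all stabilisers lie in the index two subgroup $N=\langle\s^2,j\s\rangle$. Thus $\tC/N\to\PP^1$ is a connected \'etale double covering, which is impossible.
\end{proof}

\section{Cyclic coverings of arbitrary degree}

By a \emph{$(2,2)$-correspondence} on a curve $C$ we mean an irreducible curve $Z\subset C\times C$ of degree $2$ over each factor. For $c\in C$ let $Z_c$ be the divisor cut out by $Z$ on $\{c\}\times C\simeq C$. The endomorphism of $JC$ \emph{induced by $Z$} is given by $[c-c_0]\mapsto[Z_c-Z_{c_0}]$. We start with a standard observation.

\begin{lem}\label{rigid}
Let $Z,Z'$ be $(2,2)$-correspondences on $C$ that induce the same endomorphism of $JC$. If $Z^2<0$, then $Z=Z'$.
\end{lem}

\begin{proof}
By assumption, the line bundle $M=\cO_C(Z'_c-Z_c)$ does not depend on $c$. By the seesaw principle, $\cO(Z'-Z)\simeq p_1^*L\otimes p_2^*M$ for some line bundle $L$ on $C$, where $p_1,p_2$ are the projections. Both $L$ and $M$ have degree $0$, because $Z'-Z$ has degree $0$ on the fibres of both projections. Hence $Z\cdot Z'=Z^2<0$, whereas distinct irreducible curves on a smooth surface intersect non-negatively.
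\end{proof}

The top curve of our covering is such a correspondence.

\begin{lem}\label{embedding}
Let $d\geq3$ and $[f:\tC\to H]\in\RH_g[d]$. Let $j$ be a reflection with quotient map $\pi:\tC\to C_0$. Then
$$e:\tC\to C_0\times C_0,\qquad e(x)=(\pi(x),\pi(\s x)),$$
is an isomorphism onto a $(2,2)$-correspondence $Z$ with the following properties.
\begin{enumerate}
\item $Z^2=2\bigl(r(j)-d(g-1)\bigr)$.
\item The endomorphism $\beta$ of $JC_0$ induced by $Z$ satisfies $\pi^*\beta=(\s_*+\s_*^{-1})\pi^*$.
\item Under $e$, the involution $j$ exchanges the two sheets of the first projection $Z\to C_0$, and $j\s$ becomes $(c_1,c_2)\mapsto(c_2,c_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $\pi$ and $\pi\s$ are the quotients by the involutions $j$ and $\s^{-1}j\s=j\s^2$. If $e(x)=e(y)$ with $x\neq y$, then $y=jx=j\s^2x$. If the differential of $e$ vanishes at $x$, then $x=jx=j\s^2x$. Both are impossible, since $\s^2\neq1$ has no fixed points. So $e$ is an embedding, and its image has degree $2$ over each factor.

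By adjunction and \eqref{hurwitz},
$$Z^2=2g(\tC)-2-K_{C_0\times C_0}\cdot Z=2d(g-1)-8(g(C_0)-1)=2r(j)-2d(g-1).$$
Next, $\beta=\pi_*\s_*\pi^*$. Using $\pi^*\pi_*=1+j_*$ and $j_*\pi^*=\pi^*$, we get
$$\pi^*\beta=(1+j_*)\s_*\pi^*=(\s_*+\s_*^{-1})\pi^*.$$
Finally, the first projection is $\pi$, and $\s j\s=j$ gives $e(j\s x)=(\pi(\s x),\pi(x))$.
\end{proof}

We can now reconstruct the covering. The second covering below is not assumed to have a hyperelliptic base.

\begin{prop}\label{criterion}
Let $d\geq3$, and let $[f:\tC\to H]\in\RH_g[d]$ admit a reflection $j$ with $r(j)<d(g-1)$. If $[f':\tC'\to H']\in\cR_g[d]$ has the same polarised Prym variety as $f$, then $f'$ is isomorphic to $f$.
\end{prop}

\begin{proof}
Objects attached to $f'$ carry a prime. Let $\varphi:(P,\Theta_P)\to(P',\Theta_{P'})$ be an isomorphism. Conjugation by $\varphi$ maps $G$ onto $G'$, so Proposition \ref{group} gives an isomorphism $D\to D'$. In particular $|D'|=2d$ and $H'$ is hyperelliptic. Let $\s',j'\in D'$ be the images of $\s,j$. Since $\s'$ has order $d\geq3$, it generates the deck group of $f'$, and so $j'\notin\langle\s'\rangle$ is a reflection. The signs in Proposition \ref{group} therefore match, and on $P$ we have
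\begin{equation}\label{equivariant}
\varphi\,\s_*=\s'_*\,\varphi,\qquad \varphi\, j_*=j'_*\,\varphi.
\end{equation}
Define $\pi',C_0',e',Z',\beta'$ from $\s'$ and $j'$ as in Lemma \ref{embedding}.

The endomorphism $1+j_*=\pi^*\pi_*$ vanishes on $B$, hence
$$\pi^*JC_0=(1+j_*)J\tC=(1+j_*)P\subset P,$$
and likewise for $f'$. By \eqref{equivariant}, $\varphi$ maps $\pi^*JC_0$ onto $\pi'^*JC_0'$. Both $\pi$ and $\pi'$ are ramified by Lemma \ref{fixed}. So (C) gives an isomorphism $\alpha:JC_0\to JC_0'$ with $\pi'^*\alpha=\varphi\pi^*$. It respects the doubles of the principal polarisations, and hence the principal polarisations themselves. By Lemma \ref{embedding}(2) and \eqref{equivariant}, it satisfies $\alpha\beta=\beta'\alpha$.

The bound on $r(j)$ and \eqref{hurwitz} give $g(C_0)\geq2$. By (A), $\alpha=\pm v_*$ for an isomorphism $v:C_0\to C_0'$, and for either sign we have $v_*\beta=\beta'v_*$. After identifying $C_0'$ with $C_0$ by means of $v$, the correspondences $Z$ and $Z'$ induce the same endomorphism of $JC_0$. Since $Z^2<0$ by Lemma \ref{embedding}(1), Lemma \ref{rigid} gives $Z=Z'$.

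We obtain an isomorphism $u=e'^{-1}\circ e:\tC\to\tC'$. By Lemma \ref{embedding}(3), it conjugates $j$ to $j'$ and $j\s$ to $j'\s'$, hence $\s$ to $\s'$. Therefore it is an isomorphism of coverings.
\end{proof}

\begin{thm}\label{main}
Let $g\geq2$, and assume that $d\geq6$ or $(d-2)(g-1)\geq5$. Then the Prym map
$$\PH[d]:\RH_g[d]\to\cA_{(g-1)(d-1)}^{(1,\ldots,1,d,\ldots,d)}$$
is injective. More precisely, every point of $\RH_g[d]$ is alone in its fibre under $\cP_g[d]$.
\end{thm}

\begin{proof}
Given a covering in $\RH_g[d]$, Lemma \ref{fixed} provides a reflection $j$ with $r(j)\leq2g+2$. If $(d-2)(g-1)\geq5$, then $2g+2<d(g-1)$. The only other case is $(g,d)=(2,6)$. There $r(j)\leq6$ is divisible by $4$, by \eqref{hurwitz}, so again $r(j)<6=d(g-1)$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Application to the Prym map of all cyclic coverings}

\begin{thm}\label{finite}
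The Prym map $\cP_g[d]$ is generically finite for all $g\geq3$ and $d\geq4$. For $g=3$ the condition $d\geq4$ is also necessary.
\end{thm}

\begin{proof}
The space $\cR_g[d]$ is irreducible, because the mapping class group acts transitively on the elements of order $d$ in $H^1(H,\ZZ/d\ZZ)$. For a morphism from an irreducible variety, proper or not, no non-empty fibre has smaller dimension than the general one \cite[Exercise II.3.22]{Har}. So it suffices to find a fibre consisting of one point. Theorem \ref{main} gives one unless $(g,d)=(3,4)$.

In that case, let $\langle\s,j\rangle$ be the dihedral group of order $8$. Take a Galois covering $\tC\to\PP^1$ with this group and eight branch points, with monodromy $j$ at the first two and $j\s$ at the other six. Then $\tC\to\tC/\langle\s\rangle$ belongs to $\RH_3[4]$. The reflection $j$ is not conjugate to $j\s$, and it fixes two points over each of the first two branch points. Hence $r(j)=4<8$ and Proposition \ref{criterion} applies.

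Finally, $\dim\cR_3[d]=6$. For $d\leq2$ the target of $\cP_3[d]$ has dimension at most $3$. For $d=3$ the Prym varieties are fourfolds with an action of $\ZZ[e^{2\pi i/3}]$ of signature $(2,2)$, and these depend on $4$ moduli \cite[\S9.6]{BL}.
\end{proof}

\begin{rem}\label{seven}
For $(g,d)=(2,7)$, the curve $Z$ has genus $8$ and lies on the square of a genus $3$ curve, with $Z^2=14-16=-2$. Theorem \ref{main} then says that $\cP_2[7]$ is injective. This is incompatible with \cite[Theorem 1.1]{LO16}, quoted in \cite[Theorem 5.1]{BNOS}, where the generic degree is stated to be $10$. Recording the group action does not explain the difference, since our isomorphism $u$ carries $\s$ to $\s'$. The number $10$ is obtained in \cite{LO16} from local degrees along a special fibre of an extension of the Prym map to singular curves. We have not located the step responsible for the discrepancy.

As a check, the equality $Z=Z'$ can be proved in this case without intersection theory, by the pencil argument of \cite{NOPS} and \cite[Proposition 3.1]{Sha26}. Write $Z'_c\sim Z_c+M$ with $M\in JC_0$, and note that $Z_{\pi(x)}=\pi(\s x)+\pi(\s^{-1}x)$. Suppose that $M\neq0$. Then $|K_{C_0}-M|$ is a pencil of degree $4$, and Riemann--Roch gives $h^0(K_{C_0}-M-Z_c)=h^0(Z'_c)>0$. So the map $\phi:C_0\to\PP^1$ defined by its moving part satisfies $\phi\pi\s=\phi\pi\s^{-1}$. Thus $\phi\pi$ is non-constant of degree at most $8$ and invariant under the group $\langle j,\s^2\rangle$ of order $14$, which is absurd. Hence $M=0$. Since $\s_*+\s_*^{-1}$ is an isogeny, we have $\beta\neq0$, so the general $Z_c$ does not belong to a $g^1_2$. Therefore $Z_c=Z'_c$ for general $c$, and $Z=Z'$.
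\end{rem}

\begin{rem}
The range in Theorem \ref{main} is optimal for $d\geq3$, with at most one exception. The omitted pairs are $g=2$ with $d\leq5$, $d=3$ with $g\leq5$, and $(g,d)=(3,4)$. In the first two cases the Prym map is not injective, see \cite[Theorem 5.1]{BNOS} and \cite[Theorem 1.2]{Sha26}. For $(g,d)=(3,4)$, injectivity on one component was shown in \cite{Sha25}. Proposition \ref{criterion} applies unless every reflection has exactly $8$ fixed points. For those coverings $Z^2=0$, and we leave the question open.
\end{rem}

\end{document}
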